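\documentclass[prl,twocolumn,amsmath,amssymb,floatfix,nofootinbib]{revtex4}
\usepackage{amsthm}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\id}{\openone}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\tfrac{\pi}{2}}
\newcommand{\tr}{\operatorname{tr}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Asymptotically optimal tests of theories with predictive power beyond quantum theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum theory gives even odds for the polarization of a photon that is
maximally entangled with another. If measurements can be chosen freely, a
Bell test limits the amount, $\delta$, by which any other theory could raise
the probability of a correct prediction. Existing limits come from chained
Bell inequalities. They fall only as $1/n$ with the number of settings, and
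go no lower than about $\frac{\pi}{2}\sqrt{(1-V)/2}$ at visibility $V$. Here
we remove both restrictions, using a second entangled pair and measurements
with three outcomes. For ideal pairs our bound falls exponentially in $n$.
For pairs with white noise it approaches $\sqrt{(1-V)/2}$ as $V\to1$, with a
number of settings that is only logarithmic in $1/(1-V)$. We also prove
converses. No bipartite quantum test with a fixed number of outcomes converges
faster than exponentially, and no local measurements on any number of such
noisy pairs improve the leading term $\sqrt{(1-V)/2}$.
\end{abstract}

\maketitle

When a prediction is uncertain, one usually hopes to sharpen it by learning
more. Whether this hope is justified for quantum measurements has been debated
since the work of Einstein, Podolsky and Rosen \cite{EPR}. The theorems of
Bell \cite{Bell} and of Kochen and Specker \cite{KS} exclude local and
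noncontextual theories that predict with certainty, and Leggett
\cite{Leggett} excluded a class of theories that predict better than quantum
theory without reaching certainty.

Colbeck and Renner \cite{CR} treated all theories compatible with freely chosen
measurements at once, building on chained Bell inequalities \cite{chain,BKP}.
Stuart, Slater, Colbeck, Renner and Tittel \cite{Stuart} made this into an
experiment. They showed that the probability of predicting an unbiased
outcome is at most $\frac12+\delta$ with $\delta\le I/2$, where $I$ is the
measured value of the chained expression, and found $\delta\lesssim0.19$. The
lowest experimental value we know of is $\delta\lesssim0.07$, obtained by
Christensen \emph{et al.}\ \cite{Christensen} with the same inequality and a
better source.

This method has two limitations. With $n$ settings per side and visibility
$V=1-\eps$, it gives
\begin{equation}\label{eq:chain}
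\delta\le\frac n2\Bigl(1-V\cos\frac{\pi}{2n}\Bigr).
\end{equation}
For a perfect source this decreases only as $\pi^2/(16n)$, and the
higher-dimensional chains of Refs.~\cite{BKP,Sheng} also converge as $1/n$.
For small $\eps>0$ it has a minimum of about $\frac\pi2\sqrt{\eps/2}$, reached
at $n\approx\pi/\sqrt{8\eps}$.

In this Letter we give a test that overcomes both limitations under the same
assumption. It depends on two integers, $k\ge0$ and $N\ge1$, uses at most
$n=30k+N+5$ settings per side, and yields
\begin{equation}\label{eq:main}
\delta\le 2^{k-1}I+\sum_{j=1}^{k}2^{j-2}G_j .
\end{equation}
Here $I$ is a chained expression with $2N$ terms, and each $G_j$ is a sum of
probabilities of events that never occur for ideal pairs. (Definitions and
proofs are in the Appendix.) The case $k=0$ is the bound of
Ref.~\cite{Stuart}. For ideal pairs and $N=1$, Eq.~\eqref{eq:main} gives
\begin{equation}\label{eq:exp}
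\delta\le2^{-k-1}\quad\text{with at most }30k+6\text{ settings.}
\end{equation}
For pairs with white noise, a suitable choice of $k$ and $N$ gives
\begin{equation}\label{eq:floor}
\delta\le\sqrt{\eps/2}+O(\eps^{5/6}),
\end{equation}
which is smaller than the best chained bound by a factor tending to $\pi/2$.
The same leading term can be reached with $O(\log(1/\eps))$ settings.

Let us recall the framework and explain where the gain comes from. Two
spacelike separated parties, Alice and Bob, choose settings $A$ and $B$ and
record outcomes $X$ and $Y$. An alternative theory supplies further
information, $Z$, which may depend on a further choice, $C$. Free choice
implies that the joint distribution is non-signalling \cite{CR}, and nothing
else is needed for Eq.~\eqref{eq:main}. Quantum theory is used only to design
the measurements and to calculate the values they should produce.

If an event on Alice's side almost always coincides with one on Bob's side,
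then $Z$ must assign them almost the same probability. A chain uses this fact
to show that the probability changes little as an analyzer turns in small
steps through an angle $\pi$ on the Bloch sphere, after which its two outcomes
have been exchanged. Every step adds to the bound.

A measurement with three outcomes gives a second kind of constraint: the
probabilities assigned to two orthogonal projectors must add up to the
probability assigned to their sum. We call this a \emph{sum rule}. Consider
the bias of the first qubit given $Z$, averaged over two analyzer directions
at the same height above the equator of the Bloch sphere. We find 24 sum rules
on two qubits which force this average to halve when the height is halved.
After $k$ such stages, a bias at the pole has become a bias $2^k$ times
smaller at height $2^{-k}$. The chain now has to cover an angle of only about
$2^{1-k}$. Its ideal cost is quadratic in this angle, and so remains
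exponentially small after multiplication by $2^k$. With noise, the best
chain has a cost proportional to the angle. The sum rules then replace a
semicircle by its diameter, which accounts for the factor $\pi/2$.

The test requires two copies of the state
$\ket{\phi^+}=(\ket{00}+\ket{11})/\sqrt2$, carried for instance by the
polarizations and paths of two photons. The outcome to be predicted is that of
$\sigma_z$ on Alice's first qubit. Any other direction can be treated by
rotating all settings, although, unlike a chain, one test addresses one
designated outcome. We model imperfections by replacing each copy with
\begin{equation}\label{eq:werner}
\rho_V=V\ket{\phi^+}\bra{\phi^+}+(1-V)\,\id/4 ,
\end{equation}
so the auxiliary pair is as noisy as the pair under test.

We prove three converses, each by constructing a non-signalling theory that
reproduces the observed statistics and predicts the designated unbiased
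outcome. First, whatever local measurements are made on any number of copies
of $\rho_V$, some theory achieves
\begin{equation}\label{eq:lower}
\delta\ge\frac{\kappa}{2+4\kappa},\qquad \kappa=\sqrt{2V(1-V)} .
\end{equation}
This equals $\sqrt{\eps/2}-O(\eps)$, so the constant in Eq.~\eqref{eq:floor}
is exact. Second, for any bipartite quantum state measured with $n$ settings
per side and $d$ outcomes, some theory achieves
$\delta\ge[8nd(2d)^{nd}]^{-1}$. For every fixed $d\ge3$ the best possible
bound is therefore $2^{-\Theta(n)}$. Third, for $d=2$ no quantum test does
better than the ideal chain, so the third outcome is necessary.

The stages above are designed to be iterated, and their constants are not
small. For $k=1$ we also give a more economical test, based on the
Peres--Mermin square \cite{PM}. It has at most $N+6$ settings per side, each
with at most four outcomes, and gives
\begin{equation}\label{eq:compact}
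\delta\le N\Bigl(1-V\cos\frac{\pi}{6N}\Bigr)+8(1-V).
\end{equation}
Table~\ref{tab:values} compares it with the best chain. We stress that these
values are calculated for the state~\eqref{eq:werner} and ideal measurements.
We report no new data, and the experimental value of Ref.~\cite{Christensen}
stands.

\begin{table}
\begin{tabular}{c||c|c||c}
$V$ & best chain & Eq.~\eqref{eq:compact} & limit, Eq.~\eqref{eq:lower}\\
\hline
0.997  & 0.0607 (20)  & 0.0645 (13) & 0.0335\\
0.998  & 0.0496 (25)  & 0.0491 (14) & 0.0280\\
0.999  & 0.0351 (35)  & 0.0314 (18) & 0.0205\\
0.9999 & 0.0111 (111) & 0.0082 (43) & 0.0069
\end{tabular}
\caption{\label{tab:values}{\bf Calculated bounds on $\delta$.} The number of
settings per side is in parentheses. No test on copies of $\rho_V$ can go
below the last column.}
\end{table}

Several ideas used here have a history. That sum rules force the Born rule is
Gleason's theorem \cite{Gleason}, and symmetrizing and comparing latitudes are
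familiar from its elementary proof \cite{CKM}. Finite sets of projectors that
constrain probabilities are studied in
Refs.~\cite{Pitowsky,gadgets,Ramanathan}. Enforcing such constraints through
perfect correlations goes back to Heywood and Redhead \cite{HR}, and has been
used to bound the local content of correlations \cite{Aolita} and to certify
partial randomness \cite{gadgets}. Dhara, de la Torre and Ac\'in \cite{Dhara}
approach a perfectly unpredictable bit by increasing the number of separated
parties, whereas we keep it at two. Our converses are related to the
impossibility of privacy amplification from copies of a fixed noisy box
\cite{HRW} and to the absence of quantum realizations of extremal nonlocal
boxes \cite{RTHH}. To our knowledge the halving construction, the rates
\eqref{eq:exp} and \eqref{eq:floor}, and the converses matching them are new.

In conclusion, chained inequalities are not the strongest test of the
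predictive power of quantum theory. One more entangled pair reduces the number
of settings exponentially and attains, to leading order, the lowest bound that
white noise permits. The best constant in the exponent remains open, as does
the question of whether a fixed number of settings suffices if the number of
outcomes may grow.

\onecolumngrid

\section{Appendix}

\subsection{Settings and correlation strengths, $I$ and $G_j$}

Let $T$ be a set of outcomes of Alice's setting $a$, and $U$ a set of outcomes
of Bob's setting $b$. Their \emph{mismatch} is
\[
\mu(T,U):=P(X\in T,Y\notin U|a,b)+P(X\notin T,Y\in U|a,b).
\]
It is at least the absolute difference of the probabilities of the two events.

We label settings and events by the projectors that realize them ideally. A
binary setting is an unordered pair $\{\Pi,\id-\Pi\}$. Define
\[
E(\theta):=\tfrac12(\id+\cos\theta\,\sigma_z+\sin\theta\,\sigma_x)\otimes\id,
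\qquad \theta_j:=\arccos2^{-j},\qquad \phi:=\arcsin 2^{-k},
\]
and note that $E(\theta+\pi)=\id-E(\theta)$. The designated setting $a_0$ is
$\{E(0),E(\pi)\}$, with $X=+1$ for $E(0)$.

{\bf The chain.} Take the binary settings containing $E(\theta_k+l\phi/N)$ for
$l=0,\dots,2N$. Alice has those with even $l$ and Bob those with odd $l$. The
quantity $I$ is the sum of the $2N$ mismatches between consecutive projectors.
The last projector is $E(\pi-\theta_k)=\id-E(-\theta_k)$.

{\bf Sum rules.} A sum rule is an identity $\Pi_1+\Pi_2=\Pi_3$ with
$\Pi_1,\Pi_2$ orthogonal projectors of rank one. For each sum rule, Bob has
the setting $\{\Pi_1,\Pi_2,\id-\Pi_3\}$ and Alice has the three settings
$\{\Pi_i,\id-\Pi_i\}$. Its \emph{cost} is the sum of three mismatches, which
compare Alice's events $\Pi_1$, $\Pi_2$ and $\Pi_3$ with Bob's events
$\Pi_1$, $\Pi_2$ and ``$\Pi_1$ or $\Pi_2$''. Whenever a projector recurs,
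Alice uses the same setting for it.

{\bf The stages.} Write $\ket{v_\alpha}=\cos\alpha\ket0+\sin\alpha\ket1$, and
let $[p;\alpha,\beta]$ be the projector onto
\[
\psi_p(\alpha,\beta):=\sqrt p\,\ket0\ket{v_\alpha}+\sqrt{1-p}\,\ket1\ket{v_\beta}.
\]
This projector is unchanged when $\pi$ is added to both angles. Let
\[
\Omega:=\bigl\{(0,0),\ (\hp,\hp),\ (0,\pi),\ (\hp,-\hp)\bigr\}.
\]
For stage $j\in\{1,\dots,k\}$, put $p=\frac12(1+2^{1-j})$, $q=\frac12$ and
$r=\frac12(p+q)=\frac12(1+2^{-j})$. Define $\alpha,\beta\in[0,\frac\pi2]$ and
$\gamma$ by
\[
\cos^2\alpha=\frac{p}{2r},\qquad \cos^2\beta=\frac{1-p}{2(1-r)},\qquad
\gamma=\frac{\alpha+\beta}{2}.
\]
The stage consists of three groups of identities.

(i) For $(w,\eta,\theta)$ equal to $(p,0,\theta_{j-1})$, $(q,0,\frac\pi2)$,
$(r,\gamma,\theta_j)$ and $(r,-\gamma,\theta_j)$,
\begin{equation}\label{eq:i}
[w;\eta,\eta]+[w;\eta+\hp,\eta+\hp]=E(\theta),\qquad
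[w;\eta,\eta+\pi]+[w;\eta+\hp,\eta-\hp]=E(-\theta).
\end{equation}
These hold because $\cos\theta=2w-1$ and the four vectors are the products of
$\sqrt w\ket0\pm\sqrt{1-w}\ket1$ with $\ket{v_\eta}$ and
$\ket{v_{\eta+\pi/2}}$.

(ii) For each $(s,t)\in\Omega$,
\begin{equation}\label{eq:ii}
[p;s,t]+[q;s+\hp,t+\hp]=[r;s+\alpha,t+\beta]+[r;s-\alpha,t-\beta].
\end{equation}
Indeed, the two vectors on the left are orthogonal, and our choice of $\alpha$
and $\beta$ gives
\[
\tfrac1{\sqrt2}\bigl(\psi_p(s,t)\pm\psi_q(s+\hp,t+\hp)\bigr)
=\psi_r(s\pm\alpha,t\pm\beta).
\]

(iii) For $u\in\{0,\pi\}$ and either sign, taken equal throughout,
\begin{equation}\label{eq:iii}
[r;\pm\alpha,\pm\beta+u]+[r;\pm\alpha+\hp,\pm\beta+u-\hp]
=[r;\pm\gamma,\pm\gamma+u]+[r;\pm\gamma+\hp,\pm\gamma+u-\hp].
\end{equation}
To see this, note that $\psi_r(s,t)$ and $\psi_r(s+\frac\pi2,t-\frac\pi2)$ are
orthogonal for all $s,t$, and that
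\[
\cos\chi\;\psi_r(s,t)+\sin\chi\;\psi_r(s+\hp,t-\hp)=\psi_r(s+\chi,t-\chi).
\]
The two bases in Eq.~\eqref{eq:iii} thus differ by a rotation through
$\chi=\pm(\beta-\alpha)/2$ within one plane.

Group (i) contains eight sum rules. Each of the eight identities in (ii) and
(iii) splits one projector of rank two in two ways, and we count it as two sum
rules. We define $G_j$ as the total cost of these 24 sum rules.

Bob has at most $24k+N$ settings. In each stage Alice needs at most 20
projectors of rank one with first argument $p$ or $r$, eight projectors of
rank two from (ii) and (iii), and $E(\pm\theta_j)$. She also needs the four
projectors with first argument $q$, which are common to all stages, the
settings containing $E(0)$ and $E(\frac\pi2)$, and $N-1$ settings inside the
chain. This makes at most $30k+N+5$.

\subsection{Proof of the bound}

As shown in Ref.~\cite{CR}, free choice implies the non-signalling conditions
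\begin{equation}\label{eq:NS}
P_{XY|ABC}=P_{XY|AB},\qquad P_{XZ|ABC}=P_{XZ|AC},\qquad P_{YZ|ABC}=P_{YZ|BC}.
\end{equation}
The last two give $P_{Z|abc}=P_{Z|c}$. For the choice $c$, the best prediction
of $X$ from $Z$ at setting $a_0$ succeeds with probability $\frac12+\delta$,
where
\[
\delta:=\sum_zP_{Z|c}(z)\,\bigl|P_{X|a_0cz}(+1)-\tfrac12\bigr| .
\]

\begin{lemma}\label{lem:main}
Every distribution $P_{XYZ|ABC}$ that has the settings above and obeys
Eq.~\eqref{eq:NS} satisfies Eq.~\eqref{eq:main}, for every $c$.
\end{lemma}

Reference~\cite{Stuart} states its result for the variational distance between
$P_{Z|a_0bcx}$ and $P_{Z|a_0bc}$. By the triangle inequality, as in that
paper, this distance is at most $\delta+\nu$, where
$\nu=|P_{X|a_0}(+1)-\frac12|$ is the observed bias. Adding $\nu$ therefore
converts our bounds to that form. Conditioning on $z$ and then averaging
follows Refs.~\cite{BKP,CR,Stuart}; the new step is Eq.~\eqref{eq:halve}.

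\begin{proof}
Fix $c$ and $z$ with $P_{Z|c}(z)>0$, and mark quantities evaluated for
$P_{XY|AB,cz}$ with the superscript $z$. By Eq.~\eqref{eq:NS}, each party's
marginal in this distribution is independent of the other's setting. Hence the
probability $f(\Pi)$ of Alice's event $\Pi$ is well defined, and
$f(\id-\Pi)=1-f(\Pi)$. Bob's probabilities within one setting are additive, so
for each sum rule $|f(\Pi_1)+f(\Pi_2)-f(\Pi_3)|$ is at most its conditional
cost.

Define
\[
h_j:=f(E(\theta_j))+f(E(-\theta_j))-1,\qquad
F(w;\xi,\zeta):=\sum_{(s,t)\in\Omega}f([w;\xi+s,\zeta+t]).
\]
Since $f(E(\frac\pi2))+f(E(-\frac\pi2))=1$, the sum rules of stage $j$ give
\begin{align*}
h_{j-1}+2&\approx F(p;0,0)+F(q;0,0)
 &&\text{by Eq.~\eqref{eq:i} with }w=p,q,\\
&\approx F(r;\alpha,\beta)+F(r;-\alpha,-\beta)
 &&\text{by Eq.~\eqref{eq:ii}},\\
&\approx F(r;\gamma,\gamma)+F(r;-\gamma,-\gamma)
 &&\text{by Eq.~\eqref{eq:iii}},\\
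&\approx 2h_j+2
 &&\text{by Eq.~\eqref{eq:i} with }w=r.
\end{align*}
Here $\approx$ means that the two sides differ by at most the total
conditional cost of the sum rules cited. In the second line we used the fact
that adding $(\frac\pi2,\frac\pi2)$ permutes the four projectors $[q;s,t]$
with $(s,t)\in\Omega$. Each of the 24 sum rules is used once, so
\begin{equation}\label{eq:halve}
|h_{j-1}-2h_j|\le G_j^{z}.
\end{equation}
The triangle inequality along the chain gives
$|h_k|=|f(E(\theta_k))-f(E(\pi-\theta_k))|\le I^{z}$. Since $\theta_0=0$, we
conclude that
\[
2\bigl|P_{X|a_0cz}(+1)-\tfrac12\bigr|=|h_0|\le 2^kI^{z}+\sum_{j=1}^k2^{j-1}G_j^{z}.
\]
Finally we average over $z$. Because $P_{Z|c}=P_{Z|abc}$ and
$P_{XY|abc}=P_{XY|ab}$, each conditional mismatch averages to the observed
one. This gives Eq.~\eqref{eq:main}.
\end{proof}

\begin{lemma}\label{lem:quantum}
If the measurements above are made on $\rho_V^{\otimes2}$, with
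$V=1-\eps\in[0,1]$, the right-hand side of Eq.~\eqref{eq:main} is at most
\begin{equation}\label{eq:value}
2^{k-1}N\Bigl(1-V\cos\frac\phi N\Bigr)+30\,(2^k-1)\,\eps .
\end{equation}
\end{lemma}

\begin{proof}
We set up the notation for $m$ pairs, which is needed again below. Let
$\tau=2^{-m}\tr$ and $\|M\|^2=\tau(M^2)$ for Hermitian $M$. Let $\Lambda$ be
the product of $m$ depolarizing channels that multiplies a Pauli operator
acting nontrivially on $l$ qubits by $V^l$. It is self-adjoint, fixes $\id$,
and has eigenvalues in $[V^m,V]$ on traceless operators. Expanding in Pauli
operators gives $\tr[\rho_V^{\otimes m}(M\otimes M'^{\,T})]=\tau(M\Lambda M')$,
where $\Lambda M'$ stands for $\Lambda(M')$. Events with operators $M$ and
$M'^{\,T}$ therefore have mismatch
\begin{equation}\label{eq:mu}
\mu=\tau(M)+\tau(M')-2\tau(M\Lambda M').
\end{equation}

Now take $m=2$. All our projectors are real, so the transpose has no effect.
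Each link of the chain has $\mu=\frac12(1-V\cos\frac\phi N)$, which gives the
first term of Eq.~\eqref{eq:value}. A projector with $\tau(\Pi)=t$ has
$\tau(\Pi\Lambda\Pi)\ge t^2+V^2(t-t^2)$, so its mismatch with itself is at
most $2t(1-t)(1-V^2)\le4t(1-t)\eps$. This is $\frac34\eps$ for rank one and
$\eps$ for rank two. Hence $G_j\le24\cdot\frac52\eps=60\eps$, and summing over
$j$ gives the second term.
\end{proof}

For $V=1$ and $N=1$, Eq.~\eqref{eq:value} equals
$2^{k-1}(1-\sqrt{1-4^{-k}})\le2^{-k-1}$, which is Eq.~\eqref{eq:exp}.

For $\eps>0$, choose $N=\lceil\phi/\sqrt{2\eps}\,\rceil$. From
$1-V\cos x\le\eps+x^2/2$ we get
$N(1-V\cos\frac\phi N)\le2\phi\sqrt{\eps/2}+\eps$. The power series of
$\arcsin$ gives $2^k\phi\le1+4^{-k}$. Therefore
\begin{equation}\label{eq:tradeoff}
\delta\le(1+4^{-k})\sqrt{\eps/2}+31\cdot2^k\eps .
\end{equation}
Taking $2^k$ within a factor of two of $\eps^{-1/6}$ proves
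Eq.~\eqref{eq:floor}. If instead $2^k$ is within a factor of two of
$\eps^{-1/2}/\log(1/\eps)$, then $k$ and $N$ are both $O(\log(1/\eps))$, and
$\delta\le\sqrt{\eps/2}\,[1+O(1/\log(1/\eps))]$.

\subsection{Tightness}

We now consider an arbitrary bipartite test with finitely many settings and
outcomes, in which Alice's setting $a_0$ has two equally likely outcomes
$\pm1$. Let $\delta^*$ be the supremum of $\delta$ over all non-signalling
extensions of the observed distribution $P_{XY|AB}$. No analysis of this
distribution can give a bound below $\delta^*$. (Protocols that first distil
better pairs by communication change the source, and are not covered.)

All our extensions come from the following criterion.

\begin{lemma}\label{lem:flow}
Assign a real number $g$ to every outcome of every setting, with sum zero
within each setting, and write $g(T)$ for the sum over a set $T$ of outcomes
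of one setting. Suppose that
\begin{equation}\label{eq:cut}
|g(T)-g(U)|\le\mu(T,U)
\end{equation}
for all such sets $T$ of Alice and $U$ of Bob, including empty and full ones.
Then $\delta^*\ge g_0$, where $g_0$ is the number assigned to the outcome $+1$
of $a_0$.
\end{lemma}

\begin{proof}
We use Gale's theorem \cite{Gale}. In a finite network whose node supplies sum
to zero, a flow meeting these supplies exists if and only if the net supply of
every set of nodes is at most the capacity of the edges leaving it.

For fixed $a,b$, join each outcome $x$ to each outcome $y$ with capacity
$P_{XY|ab}(x,y)$ in both directions, and give these nodes supplies $g(x)$ and
$-g(y)$. The set $T\cup U$ has net supply $g(T)-g(U)$ and outgoing capacity
$\mu(T,U)$. So there is a net flow $W_{ab}$ with $|W_{ab}|\le P_{XY|ab}$,
$\sum_yW_{ab}(x,y)=g(x)$ and $\sum_xW_{ab}(x,y)=g(y)$. For $z=\pm1$, and with
no choice $C$, set
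\[
P_{XYZ|ab}(x,y,z):=\tfrac12\bigl[P_{XY|ab}(x,y)+zW_{ab}(x,y)\bigr].
\]
This is a distribution that extends $P_{XY|AB}$, obeys Eq.~\eqref{eq:NS}, and
has $P_{X|a_0z}(+1)=\frac12+zg_0$.
\end{proof}

\begin{lemma}\label{lem:noise}
If the test consists of arbitrary local POVMs on $\rho_V^{\otimes m}$, for any
$m$ and $V\in[0,1]$, then $\delta^*\ge\kappa/(2+4\kappa)$, where
$\kappa=\sqrt{2V\eps}$.
\end{lemma}

\begin{proof}
Write the POVM of $a_0$ as $\frac12(\id\pm K)$, so that $\tau(K)=0$ and
$-\id\le K\le\id$. The map $\Lambda^{1/2}$ is again a product of depolarizing
channels. Hence $H:=\Lambda^{1/2}K$ is traceless and $-\id\le H\le\id$.

Assign $g=\kappa\,\tau(HM)$ to Alice's event with operator $M$, and
$g=\kappa\,\tau(HM')$ to Bob's event with operator $M'^{\,T}$. The numbers sum
to zero within each setting. Condition~\eqref{eq:cut} follows if
\begin{equation}\label{eq:key}
\kappa\,\bigl|\tau\bigl(H(M-M')\bigr)\bigr|\le\mu
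\qquad\text{for all }0\le M,M'\le\id,
\end{equation}
with $\mu$ as in Eq.~\eqref{eq:mu}. The left side minus the right side is
convex in $M$ and in $M'$ separately, so it is enough to treat projectors.
Both sides are unchanged when both projectors are complemented, so we may
assume $t:=\frac12\tau(M+M')\le\frac12$. The case $t=0$ is trivial.

Put $S=M+M'-\id$ and $\Delta=M-M'$. The operators $S\pm\Delta$ square to
$\id$, so $\|S\|^2+\|\Delta\|^2=1$. Moreover $1-\tau(S)^2=4t(1-t)$ and
$\tau(S\Lambda S)\le\tau(S)^2+V(\|S\|^2-\tau(S)^2)$. Therefore
\[
2\mu=1-\tau(S\Lambda S)+\tau(\Delta\Lambda\Delta)
\ge4t(1-t)\eps+V\|\Delta\|^2+\tau(\Delta\Lambda\Delta).
\]
We bound $w:=|\tau(H\Delta)|$ by the Cauchy--Schwarz inequality in two ways.
First, $w^2\le\|K\|^2\|\Lambda^{1/2}\Delta\|^2\le\tau(\Delta\Lambda\Delta)$.
Second, $\Delta$ has rank at most $2t\cdot2^m$, so
$w^2\le\tau(|\Delta|)^2\le2t\|\Delta\|^2$. Using these bounds and $V\le1$,
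\[
2\mu\ge4t(1-t)\eps+V\,\frac{1+2t}{2t}\,w^2
\ge2w\sqrt{2V\eps(1-t)(1+2t)}\ge2\kappa w .
\]
The last step holds because $(1-t)(1+2t)\ge1$ for $0\le t\le\frac12$. This
proves Eq.~\eqref{eq:key}. As the eigenvalues of $\Lambda$ lie in $[0,1]$,
Lemma~\ref{lem:flow} gives
\begin{equation}\label{eq:first}
\delta^*\ge\frac\kappa2\,\tau(K\Lambda^{1/2}K)\ge\frac\kappa2\,\|\Lambda K\|^2 .
\end{equation}

A second extension deals with the possibility that $\|\Lambda K\|$ is small.
Assign $\pm\eta$ to the outcomes of $a_0$, with
$\eta=\frac12(1-\|\Lambda K\|)\ge0$, and zero to all other outcomes. The
mismatch of an outcome of $a_0$ with any event of Bob is
$\frac12[1\mp\tau((2M'-\id)\Lambda K)]\ge\eta$, so Lemma~\ref{lem:flow} gives
$\delta^*\ge\eta$. Hence $\|\Lambda K\|^2=(1-2\eta)^2\ge1-4\delta^*$.
Substituting this into Eq.~\eqref{eq:first} proves the claim.
\end{proof}

\begin{lemma}\label{lem:settings}
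Every bipartite quantum test with at most $n$ settings per side and at most
$d$ outcomes per setting has $\delta^*\ge[8nd(2d)^{nd}]^{-1}$, whatever the
state and its dimension.
\end{lemma}

\begin{proof}
The hypotheses of Lemma~\ref{lem:flow} can be written as $|L_i(g)|\le\mu_i$,
with $\mu_i=0$ for the conditions that sums vanish. The $L_i$ are linear forms
in at most $2nd$ variables. Each has at most $2d$ nonzero coefficients, all
equal to $\pm1$. Maximizing $g_0$ is a feasible and bounded linear program,
with value at most $\delta^*$. By duality there are real $\lambda_i$ such that
\[
\sum_i\lambda_iL_i(g)=g_0\ \text{ for all }g,\qquad
\sum_i|\lambda_i|\mu_i\le\delta^* .
\]
Choosing a basic optimal solution, we may assume that the forms with
$\lambda_i\ne0$ are linearly independent, so there are at most $2nd$ of them.
By Cramer's rule each $\lambda_i$ is a ratio of two integer determinants of
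order at most $2nd$, whose columns have length at most $\sqrt{2d}$. Hadamard's
inequality then gives $\sum_i|\lambda_i|\le2nd(2d)^{nd}$.

By purification and Naimark dilation, we may take the state to be a vector
$\ket\Psi$ and the local measurements to be projective. Let $K$ be the
$\pm1$-valued observable of $a_0$. To an event of either party with projector
$\Pi$, assign $\hat g=\operatorname{Re}\bra\Psi K\Pi\ket\Psi$. These numbers
sum to $\bra\Psi K\ket\Psi=0$ within each setting, $\hat g_0=\frac12$, and
\[
|\hat g(T)-\hat g(U)|^2\le\bra\Psi(\Pi_T-\Pi_U)^2\ket\Psi=\mu(T,U).
\]
Thus $|L_i(\hat g)|\le\sqrt{\mu_i}$ for all $i$, and
\[
\frac14=\Bigl(\sum_i\lambda_iL_i(\hat g)\Bigr)^2
\le\Bigl(\sum_i|\lambda_i|\Bigr)\Bigl(\sum_i|\lambda_i|\mu_i\Bigr)
\le2nd(2d)^{nd}\,\delta^* . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:binary}
Every bipartite quantum test with at most $n$ binary settings per side, and no
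other settings, has $\delta^*\ge\frac n2(1-\cos\frac\pi{2n})$.
\end{lemma}

\begin{proof}
Join each outcome of Alice to each outcome of Bob by an edge whose length is
their mismatch, and let $R$ be the shortest-path distance. Write $\bar e$ for
the outcome complementary to $e$, and $e_0$ for the outcome $+1$ of $a_0$.
Complementation preserves $R$. Define
\[
u(e)=\tfrac12[R(e,\bar e_0)-R(e,e_0)],\qquad
h(e)=\min\{P(e),P(\bar e)\},\qquad g=\max\{-h,\min\{h,u\}\}.
\]
Along an edge, $u$ and $h$ change by at most its length, and so does $g$.
Also $g(\bar e)=-g(e)$, and $|g|\le h$ gives Eq.~\eqref{eq:cut} when one set is
empty or full. By Lemma~\ref{lem:flow},
$\delta^*\ge\frac12\min\{1,R(e_0,\bar e_0)\}$.

Take a shortest simple path from $e_0$ to $\bar e_0$. Among its segments with
complementary ends, choose one with the fewest edges. Apart from its ends, this
segment visits no setting twice. Its length is therefore a chained Bell
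expression with $N\le n$ settings per side. Every quantum distribution gives
such an expression a value of at least $N(1-\cos\frac\pi{2N})$ \cite{Wehner}.
This quantity equals $1$ at $N=1$ and decreases with $N$, which proves the
claim.
\end{proof}

\subsection{Application of the Peres--Mermin square}

Here we derive Eq.~\eqref{eq:compact}. Consider the array of real observables
\[
(O_{ij})=\begin{pmatrix}
\sigma_z\otimes\id&\id\otimes\sigma_z&\sigma_z\otimes\sigma_z\\
\id\otimes\sigma_x&\sigma_x\otimes\id&\sigma_x\otimes\sigma_x\\
-\sigma_z\otimes\sigma_x&-\sigma_x\otimes\sigma_z&\sigma_y\otimes\sigma_y
\end{pmatrix}.
\]
The entries of a row commute and have product $\id$. Those of a column commute
and have product $-\id$. Hence $\Pi_i=\frac14(\id+\sum_jO_{ij})$ and
$\Gamma_j=\frac14(\id-\sum_iO_{ij})$ are real projectors of rank one, and
$\sum_i(\Pi_i+\Gamma_i)=\frac32\id$.

We have $\tr(\Pi_i\Gamma_j)=0$ for all $i,j$, and
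$\tr(\Pi_i\Pi_j)=\tr(\Gamma_i\Gamma_j)=\frac14$ for $i\ne j$. The $\Pi_i$ thus
project onto three lines at $60^\circ$ in one plane, and the $\Gamma_i$ onto
three such lines in the orthogonal plane. After conjugating the whole array by
a suitable real orthogonal matrix, we may assume that
\[
\Pi_i=E(\vartheta_i)\,(\id\otimes\ket0\bra0),\qquad
\Gamma_i=E(\vartheta_i)\,(\id\otimes\ket1\bra1),\qquad
(\vartheta_1,\vartheta_2,\vartheta_3)=(0,\tfrac{2\pi}3,-\tfrac{2\pi}3).
\]

Alice has one setting for each row, and Bob one for each column. Both also
have the three \emph{product settings}
$\{\Pi_i,\Gamma_i,\id-E(\vartheta_i)\}$. The event to be predicted is
$E(0)=\Pi_1+\Gamma_1$ in Alice's first product setting. We measure three sums
of mismatches.
\begin{itemize}
\item $J$ has nine terms. They compare Alice's value of $O_{ij}$ in row $i$
with Bob's value in column $j$.
\item $J'$ has three terms for each $i$. They compare $\Pi_i$ in Alice's row
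$i$ and Bob's product setting $i$; $\Pi_i$ in the two product settings $i$;
and $\Gamma_i$ in Alice's product setting $i$ and Bob's column $i$.
\item $I$ is a chain of $2N$ equal steps from Alice's event
$E(\frac{2\pi}3)$ to her event $E(\frac\pi3)=\id-E(-\frac{2\pi}3)$. Its ends
belong to her second and third product settings.
\end{itemize}
Alice has $N+5$ settings and Bob has $N+6$.

Condition on $c$ and $z$, and let $f_i$ be the probability of
$E(\vartheta_i)$ in Alice's product setting $i$. The probabilities of the
$\Pi_i$ in the rows and of the $\Gamma_j$ in the columns sum to
\[
\frac32+\frac14\sum_{i,j}\bigl(\langle O_{ij}\rangle_{\rm Alice}
-\langle O_{ij}\rangle_{\rm Bob}\bigr),
\]
which is within $J^z/2$ of $\frac32$. Hence
$|f_1+f_2+f_3-\frac32|\le J^z/2+J'^z$. The chain gives $|f_2+f_3-1|\le I^z$.
Combining these and averaging as in Lemma~\ref{lem:main}, every non-signalling
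theory satisfies
\begin{equation}\label{eq:PM}
\delta\le I+J/2+J' .
\end{equation}

It remains to evaluate this on $\rho_V^{\otimes2}$ with Eq.~\eqref{eq:mu}. The
chain gives $I=N(1-V\cos\frac\pi{6N})$. Before and after the conjugation, the
$O_{ij}$ form an orthonormal basis of the real symmetric traceless matrices.
On this space $\Lambda$ has trace $4V+5V^2$, so
$J=\frac12(9-4V-5V^2)\le7\eps$. Each term of $J'$ involves a product projector
and equals $\frac12-\frac18(1+V)^2\le\eps/2$. Thus $J/2+J'\le8\eps$, which
proves Eq.~\eqref{eq:compact}.

\subsection{Comment on the settings and visibilities required}

For ideal pairs, Eq.~\eqref{eq:compact} already improves on the chain with
eight settings per side, giving $0.068$ instead of $0.077$. To reach
$\delta\le10^{-6}$, a chain needs more than $6\times10^5$ settings, whereas
Eq.~\eqref{eq:value} with $k=13$ and $N=31$ needs at most 426.

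With noise, the crossover in Table~\ref{tab:values} lies between $V=0.997$ and
$V=0.998$. Reference~\cite{Christensen} reports $V=0.997$ for a single pair.
An experimental improvement by the present test would need a slightly higher
visibility on both pairs, together with accurate joint measurements on the two
qubits at each site.

\end{document}
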